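\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\sn}{{\mathbb S}^{n-1}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Ind}{\mathrm{I}}
\newcommand{\oY}{\operatorname{Y}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oD}{\operatorname{D}}
\newcommand{\os}[1]{\langle #1\rangle}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\CV}{\operatorname{Conv}(\Rn)}
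\newcommand{\CH}{\operatorname{Conv}[0,\infty)}
\newcommand{\mease}{{\mathcal M}_e(\sn)}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{$\sln$ Contravariant Minkowski Valuations\\ on Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge3$, all continuous, $\sln$ contravariant Minkowski valuations on coercive convex functions are classified. Neither monotonicity nor translation invariance is assumed. The valuations are the Minkowski averages of projection bodies of generalized level sets. Even measure-valued valuations are classified as well. In the translation invariant case, three characterization theorems of Colesanti, Ludwig and Mussnig are shown to hold without monotonicity and for all $n\ge2$.
\end{abstract}

Projection bodies are attached to functions as well as to convex bodies. Let $\Kn$ be the space of convex bodies (non-empty compact convex sets) in $\Rn$ and write $h(K,y)=\max\{x\cdot y:x\in K\}$. The \emph{projection body} of $K\in\Kn$ is given by
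$$h(\Pi K,y)=V_{n-1}(\proj_{y^\perp}K),\qquad y\in\sn,$$
where $V_k$ is $k$-dimensional volume. We put $\Pi\emptyset=\{0\}$. A version for Sobolev functions is the basis of Zhang's affine Sobolev inequality \cite{Zhang} and is closely related to the LYZ operator of Lutwak, Yang and Zhang \cite{LYZ}. Ludwig characterized both versions as valuations \cite{Ludwig02,Ludwig05,Ludwig12}.

Let $\CV$ be the space of lower semicontinuous convex functions $u:\Rn\to(-\infty,\infty]$ that are not identically $\infty$ and tend to $\infty$ as $|x|\to\infty$. It carries the topology of epi-convergence. A map $\oZ$ from $\CV$ to an abelian semigroup is a \emph{valuation} if
$$\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)$$
whenever $u$, $v$, their maximum $u\vee v$ and their minimum $u\wedge v$ lie in $\CV$. If the semigroup is $\Kn$ with Minkowski addition, $\oZ$ is a \emph{Minkowski valuation}. It is \emph{$\sln$ contravariant} if $\oZ(u\circ\phi^{-1})=\phi^{-t}\oZ(u)$, and \emph{$\sln$ covariant} if $\oZ(u\circ\phi^{-1})=\phi\oZ(u)$, for all $u\in\CV$ and $\phi\in\sln$. It is \emph{translation invariant} if $\oZ(u(\cdot-x))=\oZ(u)$ for all $u$ and $x$. It is \emph{decreasing} if $u\ge v$ implies $\oZ(u)\subseteq\oZ(v)$, and \emph{monotone} if it is decreasing or, in the analogous sense, increasing.

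Let $D^k(\R)$ be the set of continuous, decreasing functions $\zeta:\R\to[0,\infty)$ with $\int_0^\infty t^k\zeta(t)\d t<\infty$. Throughout, `decreasing' is meant in the weak sense. Colesanti, Ludwig and Mussnig \cite[Theorem 1]{CLM} proved that, for $n\ge3$, the continuous, monotone, $\sln$ contravariant and translation invariant Minkowski valuations on $\CV$ are precisely the maps $u\mapsto\Pi\os{\zeta\circ u}$ with $\zeta\in D^{n-2}(\R)$, where
$$h(\Pi\os{\zeta\circ u},y)=\int_0^\infty h(\Pi\{\zeta\circ u\ge t\},y)\d t.$$
They obtained companion results for covariant and for measure-valued valuations, also assuming monotonicity; see the survey \cite{LudwigSurvey}. In the covariant case, Mussnig \cite{Mussnig} treated translation covariant valuations on log-concave functions and assumed homogeneity in place of monotonicity. Hofst\"atter and Knoerr \cite{HK} classified co- and contravariant function-valued valuations on finite convex functions that are invariant under the addition of affine functions. On convex bodies, no such additional hypotheses are needed. For $n\ge3$, the only continuous, $\sln$ contravariant Minkowski valuations on $\Kn$ are combinations of $\Pi K$ and $\Pi\conv(K\cup\{0\})$; see Schuster and Wannerer \cite{SW}, Haberl \cite{Haberl} and Li \cite{Li}.

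Our goal is the corresponding complete classification on $\CV$. It involves a much larger family of operators. Let $\cB$ be the set of upper semicontinuous concave functions $\beta:(0,\infty)\to[-\infty,\infty)$ that are not identically $-\infty$ and satisfy $\beta(r)\to-\infty$ as $r\to0^+$. For $\beta\in\cB$ and $u\in\CV$, define the \emph{$\beta$-level set}
$$L_\beta(u)=\cl\{x\in\Rn: u(rx)\le\beta(r)\text{ for some }r>0\}.$$
This set is either empty or a convex body. Let $n\ge3$.

\begin{Theorem}\label{main}
An operator $\oZ:\CV\to\Kn$ is a continuous, $\sln$ contravariant Minkowski valuation if and only if there is an admissible measure $\mu$ on $\cB$ such that
\begin{equation}\label{eq:main}
h(\oZ(u),y)=\int_{\cB}h(\Pi L_\beta(u),y)\d\mu(\beta)
\end{equation}
for all $u\in\CV$ and $y\in\Rn$. In particular, every such valuation is decreasing.
\end{Theorem}

\noindent
Here a non-negative Borel measure $\mu$ on $\cB$ (see Section \ref{prelim} for the topology) is \emph{admissible} if, for every $t\in\R$,
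\begin{equation}\label{A1}
\int_{\cB}R(\beta,t)^{n-1}\d\mu(\beta)<\infty,\qquad\text{where}\quad R(\beta,t)=\sup_{r>0}\frac{\max\{\beta(r)-t,0\}}{r},
\end{equation}
and
\begin{equation}\label{A2}
\mu(\{\beta:\ \beta\text{ attains its maximum and }\max\beta=t\})=0.
\end{equation}
The measure is not unique. A parametrization of $\oZ$ without redundancy is given at the end of Section \ref{class}.

If $\beta=t$ at $r=1$ and $\beta=-\infty$ elsewhere, then $L_\beta(u)=\{u\le t\}$. If $\beta=t$ on $[1,\infty)$ and $\beta=-\infty$ elsewhere, then $L_\beta(u)$ is the convex hull of $\{u\le t\}$ and the origin, provided that $t\ge\min u$. These two families are suggested by the results on convex bodies, but they do not suffice. Take $\beta(r)=r$ on $[1,\infty)$ and $\beta=-\infty$ elsewhere. The Dirac measure at $\beta$ is admissible. For $0\in K$ and $t\ge1$, the resulting valuation maps the function that equals $t$ on $K$ and $\infty$ elsewhere to $t^{1-n}\Pi K$. For an admissible measure carried by the first two families, (\ref{A1}) forces the corresponding factor to be $o(t^{1-n})$ as $t\to\infty$.

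With translation invariance, we also treat the covariant case and the plane. Write $\oD K=K+(-K)$ and $\oD\emptyset=\{0\}$. For $\zeta\in D^0(\R)$, the difference body of the level set body from \cite{CLM} is given by $h(\oD[\zeta\circ u],y)=\int_0^\infty h(\oD\{\zeta\circ u\ge t\},y)\d t$. Let $n\ge2$.

\begin{Theorem}\label{transl}
An operator $\oZ:\CV\to\Kn$ is a continuous and translation invariant Minkowski valuation that is
\begin{itemize}
\item[(a)] $\sln$ contravariant if and only if there is $\zeta\in D^{n-2}(\R)$ with $\oZ(u)=\Pi\os{\zeta\circ u}$ for all $u\in\CV$;
\item[(b)] $\sln$ covariant if and only if there is $\zeta\in D^0(\R)$ with $\oZ(u)=\oD[\zeta\circ u]$ for all $u\in\CV$.
\end{itemize}
\end{Theorem}

\noindent
For $n\ge3$ and monotone $\oZ$, these are Theorems 1 and 2 of \cite{CLM}.

The last result concerns valuations with values in the set $\mease$ of finite, non-negative, even Borel measures on $\sn$. On polytopes, measure-valued valuations were classified by Haberl and Parapatits \cite{HP}. Let $S(K,\cdot)$ be the surface area measure of $K$, let $S_e(K,\cdot)=\frac12(S(K,\cdot)+S(-K,\cdot))$, and put $S_e(\emptyset,\cdot)=0$.

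\begin{Theorem}\label{measure}
For $n\ge3$, an operator $\oY:\CV\to\mease$ is a weakly continuous valuation that is $\sln$ contravariant of degree $1$ if and only if there is an admissible measure $\mu$ on $\cB$ such that
\begin{equation}\label{eq:measure}
\oY(u,\cdot)=\int_{\cB}S_e(L_\beta(u),\cdot)\d\mu(\beta)
\end{equation}
for all $u\in\CV$. For $n\ge2$, it has these properties and is translation invariant if and only if there is $\zeta\in D^{n-2}(\R)$ with $\oY(u,\cdot)=S(\os{\zeta\circ u},\cdot)$ for all $u\in\CV$.
\end{Theorem}

\noindent
Here $S(\os{\zeta\circ u},\cdot)=\int_0^\infty S_e(\{\zeta\circ u\ge t\},\cdot)\d t$ is the LYZ measure. Contravariance of degree $1$ means that $\int b\d\oY(u\circ\phi^{-1},\cdot)=\int b\circ\phi^{-t}\d\oY(u,\cdot)$ for all $\phi\in\sln$ and all continuous, positively $1$-homogeneous $b:\Rn\to\R$. For $n\ge3$ and monotone $\oY$, the second statement is Theorem 3 of \cite{CLM}.

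The restriction $n\ge3$ in Theorem \ref{main} is necessary. In the plane, the moment vector $\int x\,e^{-u(x)}\d x$ (see \cite{Mussnig}), rotated by $\pi/2$, defines a continuous, contravariant Minkowski valuation whose values are not origin-symmetric. Without translation invariance, the planar case and the covariant case are not treated here.

The proof of Theorem \ref{main} does not use the classification on convex bodies. By cutting $\Rn$ into thin wedges, we reduce $\oZ$ to a real valued valuation on convex functions on a half-line. The convexity of $h(\oZ(u),\cdot)$ forces this valuation to be decreasing. It is then written as the measure of the set of concave functions that meet a given epigraph. This last step has several precedents. Matheron \cite{Matheron} characterized random convex sets by the additivity of their hitting functionals. Ilienko, Molchanov and Vison\`a \cite{IMV} described monotone integer-valued valuations in the plane by signed sums of hitting indicators. Testing monotonicity of a smooth valuation by its first variation is an idea of Bernig and Fu \cite{BF}, and our decomposition of a divergence-free field into curves is an elementary instance of the principle behind Smirnov's theorem \cite{Smirnov}.

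\section{Preliminaries}\label{prelim}

Background on convex bodies and on convex functions can be found in \cite{Schneider} and \cite{RW}. We use that $\Pi$ is continuous, translation invariant and increasing on $\Kn$ and that $\Pi(\phi K)=\phi^{-t}\Pi K$ for $\phi\in\sln$. The function $\Ind_A$ equals $0$ on $A$ and $\infty$ elsewhere, and $\dom u=\{u<\infty\}$.

\subsection{Convex Functions}

Epi-convergence $u_k\to u$ means that, for every $x$, we have $u(x)\le\liminf u_k(x_k)$ for all sequences $x_k\to x$, and $u(x)=\lim u_k(x_k)$ for at least one such sequence. Equivalently, the epigraphs $\epi u_k$ converge to $\epi u$ in the sense of Painlev\'e and Kuratowski.

\begin{lemma}[\cite{CLM0}, Lemmas 5 and 8]\label{cone}
If $u_k\to u$ in $\CV$, then $\min u_k\to\min u$, and there are $a>0$ and $b\in\R$ such that $u(x)\ge a|x|+b$ and $u_k(x)\ge a|x|+b$ for all $k$ and $x$.
\end{lemma}

An increasing sequence in $\CV$ epi-converges to its supremum, and a decreasing one to the lower semicontinuous hull of its infimum \cite[Proposition 7.4]{RW}. The Lipschitz envelopes
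$$u^j(x)=\min\nolimits_z\big(u(z)+j|x-z|\big)$$
are finite elements of $\CV$ that increase to $u$. So finite functions are dense in $\CV$. Restricting them to large cubes shows that functions with compact domain are dense too.

Let $\CH$ consist of all $g\in\operatorname{Conv}(\R)$ with $\dom g\subseteq[0,\infty)$, and let $\cG$ consist of those whose domain is a compact subset of $(0,\infty)$. A lower semicontinuous convex function that is finite on a closed interval is continuous there. Restricting envelopes to $[0,\infty)$ and then to $[1/i,i]$ shows that $\cG$ is dense in $\CH$.

The following lemma will turn convexity into monotonicity. For $t_0<t_1<t_2$, let $T$ be the triangle with vertices $(t_0,0)$, $(t_1,1)$, $(t_2,0)$. For $|z|<\min\{t_1-t_0,t_2-t_1\}$ and $\eta\in[t_0,t_2]$, put
\begin{equation}\label{theta}
\vartheta_z(\eta)=\min\{\xi:(\xi,\sigma)\in T,\ \xi-z\sigma=\eta\}.
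\end{equation}

\begin{lemma}\label{triangle}
Let $\psi\in C(\R)$. If $z\mapsto\int_{t_0}^{t_2}\psi(\vartheta_z(\eta))\d\eta$ is convex for every choice of $t_0<t_1<t_2$, then $\psi$ is decreasing.
\end{lemma}

\begin{proof}
Let $A_i$ be the mean value of $\psi$ on $[t_{i-1},t_i]$. For $z\ge0$, we have $\vartheta_z(\eta)=\eta$. For $z<0$, the function $\vartheta_z$ is the piecewise affine interpolant of the values $t_0,t_1,t_2$ at the points $t_0,t_1-z,t_2$. Hence the integral is constant for $z\ge0$ and has slope $A_2-A_1$ for $z<0$. Convexity gives $A_2\le A_1$. Thus a primitive of $\psi$ is concave.
\end{proof}

\subsection{Concave Functions and Closed Sets}

Let $\cC$ be the family of non-empty, convex, relatively closed subsets of $(0,\infty)\times\R$ that contain with $(r,t)$ every $(r,t')$ with $t'\le t$. We identify $\beta\in\cB$ with its hypograph $\{(r,t):t\le\beta(r)\}$. Then $\cB\subset\cC$, and both sets are given the topology of closed convergence (see \cite[Section 12.2]{SchneiderWeil}).

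The space $\cC\cup\{\emptyset\}$ is compact and metrizable, so $\cC$ is locally compact with a countable base. The relation $(r,t)\in B$ is closed in $(r,t,B)$. The members of $\cC$ that meet a given compact set form a compact set, and those that meet a given open set form an open set. For $g\in\cG$, the set
$$\cH(g)=\{B\in\cC:B\cap\epi g\ne\emptyset\}$$
is compact, since $B$ meets $\epi g$ if and only if it meets the graph of $g$. Every compact subset of $\cC$ lies in $\cH(\Ind_{[1/i,i]}-i)$ for some $i$.

A family of Radon measures on $\cC$ that is bounded on each compact set is relatively compact in the vague topology, which is metrizable. If $\nu_j\to\nu$ vaguely, then $\limsup\nu_j(\cA)\le\nu(\cA)$ for compact $\cA$ and $\nu(\cA)\le\liminf\nu_j(\cA)$ for open $\cA$.

\section{$\sln$ Contravariant Minkowski Valuations on $\CV$}

In this section we show that the operators in Theorem \ref{main} have the stated properties. Let $n\ge2$. Write
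$$M_\beta(u)=\{x:u(rx)\le\beta(r)\text{ for some }r>0\},$$
so that $L_\beta(u)=\cl M_\beta(u)$. Any such $r$ is called a \emph{parameter} of $x$.

\begin{lemma}\label{level}
Let $\beta\in\cB$ and $u\in\CV$. Then $M_\beta(u)$ is convex. If $u(x)\ge a|x|+b$ for all $x$, with $a>0$, then $M_\beta(u)$ lies in the centered ball of radius $R(\beta,b)/a<\infty$. If $u_k\to u$ in $\CV$, then $\Pi L_\beta(u_k)\to\Pi L_\beta(u)$, unless $\beta$ attains its maximum and $\max\beta=\min u$.
\end{lemma}

\begin{proof}
Let $x_0,x_1\in M_\beta(u)$ have parameters $r_0,r_1$, and let $x_\theta=(1-\theta)x_0+\theta x_1$ with $0\le\theta\le1$. Define $r$ and $\sigma\in[0,1]$ by
\begin{equation}\label{harm}
\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1},\qquad\sigma=\frac{\theta r}{r_1}.
\end{equation}
Then $r=(1-\sigma)r_0+\sigma r_1$ and $rx_\theta=(1-\sigma)r_0x_0+\sigma r_1x_1$. Therefore $u(rx_\theta)\le\beta(r)$. This inequality is strict if $\theta<1$ and $u(r_0x_0)<\beta(r_0)$. The bound on $M_\beta(u)$ is immediate. The number $R(\beta,b)$ is finite since $\beta$ has an affine majorant and tends to $-\infty$ at $0$.

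Let $u_k\to u$ and take $a,b$ from Lemma \ref{cone}. First assume that $\sup\beta>\min u$, and choose $x_0,r_0$ with $u(r_0x_0)<\beta(r_0)$. By the above, the points $x$ with $u(rx)<\beta(r)$ for some $r$ are dense in $L_\beta(u)$. By epi-convergence, each of them is a limit of points of $M_\beta(u_k)$ with the same parameter. In particular, $x_0$ is the limit of points $x_{0,k}\in M_\beta(u_k)$ with parameter $r_0$.

Conversely, let $x_{1,k}\in M_\beta(u_k)$ converge to $x_1$ along a subsequence, and let $0<\theta<1$. By (\ref{harm}), the point $(1-\theta)x_{0,k}+\theta x_{1,k}$ of $M_\beta(u_k)$ has a parameter $r_k\le r_0/(1-\theta)$. As $\beta(r_k)\ge b$, the $r_k$ stay away from $0$, and we may assume that $r_k\to r>0$. Epi-convergence and the upper semicontinuity of $\beta$ give $u(rx_\theta)\le\beta(r)$. Letting $\theta\to1$, we get $x_1\in L_\beta(u)$. Since the sets are uniformly bounded, $L_\beta(u_k)\to L_\beta(u)$ in the Hausdorff metric.

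Now assume that $\beta(r)<\min u$ for all $r$. Then $L_\beta(u)=\emptyset$. For each $\rho>0$, the supremum of $\beta$ on $(0,\rho]$ is smaller than $\min u$. So for large $k$, all parameters of points of $M_\beta(u_k)$ exceed $\rho$, and these points satisfy $|x|\le(\min u-b)/(a\rho)$. Hence $\Pi L_\beta(u_k)\to\{0\}$.
\end{proof}

\begin{lemma}[\bf and Definition]\label{Zmu}
For an admissible measure $\mu$, the right side of (\ref{eq:main}) is the support function of a convex body $\oZ_\mu(u)$. The operator $\oZ_\mu$ is a continuous, decreasing, $\sln$ contravariant Minkowski valuation on $\CV$.
\end{lemma}

\begin{proof}
Let $y\in\sn$. A point $x\in y^\perp$ lies in $\proj_{y^\perp}M_\beta(u)$ if and only if $\epi u$ meets the convex set
$$E_{\beta,x}=\{(rx+sy,t):r>0,\ s\in\R,\ t\le\beta(r)\}.$$
Taking the closure of a convex set does not change its volume, so
$$h(\Pi L_\beta(u),y)=V_{n-1}(\{x\in y^\perp:E_{\beta,x}\cap\epi u\neq\emptyset\}).$$
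The pairs $(\beta,x)$ with $E_{\beta,x}\cap\epi u\neq\emptyset$ form the projection of a closed set along a $\sigma$-compact factor, hence a Borel set. Thus the integrand in (\ref{eq:main}) is measurable.

If $\epi u\cup\epi v$ is convex, then a convex set that meets $\epi u$ and $\epi v$ also meets their intersection, because segments are connected. Hence $u\mapsto h(\Pi L_\beta(u),y)$ is a valuation. It is clearly decreasing, and $L_\beta(u\circ\phi^{-1})=\phi L_\beta(u)$ gives contravariance. These properties and sublinearity in $y$ are preserved by integration.

By Lemmas \ref{cone} and \ref{level}, along a convergent sequence $u_k\to u$ the integrands are bounded by a constant multiple of $R(\beta,b)^{n-1}$, which is integrable by (\ref{A1}). They converge $\mu$-almost everywhere by (\ref{A2}). So the integral is finite, and $\oZ_\mu$ is continuous by dominated convergence.
\end{proof}

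For $\zeta\in D^{n-2}(\R)$, let $\mu_\zeta$ be the image of the Stieltjes measure $-\mathrm d\zeta$ under the map that sends $t$ to the function equal to $t$ at $r=1$ and to $-\infty$ elsewhere. The moment condition on $\zeta$ gives (\ref{A1}), and continuity gives (\ref{A2}). A change of variables shows that
\begin{equation}\label{muzeta}
\oZ_{\mu_\zeta}(u)=\Pi\os{\zeta\circ u}.
\end{equation}

\section{Reduction to the Half-line}

Let $n\ge3$ and $m=n-1$. Throughout this section, $\oZ:\CV\to\Kn$ is a continuous, $\sln$ contravariant Minkowski valuation. We show that $\oZ$ is determined by a decreasing valuation on $\CH$.

Write points of $\Rn$ as $(x,s)\in\R^m\times\R$ and put $\omega(u)=h(\oZ(u),e_n)$. Contravariance means that
\begin{equation}\label{contra}
h(\oZ(u\circ\phi^{-1}),y)=h(\oZ(u),\phi^{-1}y)
\end{equation}
for $\phi\in\sln$. In particular, $\omega$ determines $\oZ$. For a linear map $A$ of $\R^m$ with $\det A>0$, the map $\phi_A(x,s)=(Ax,s/\det A)$ is in $\sln$ and
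\begin{equation}\label{scale}
\omega(u\circ\phi_A^{-1})=\det A\cdot\omega(u).
\end{equation}

\begin{lemma}\label{simple}
Let $u\in\CV$ be finite at some point of $\{0\}\times\R$. If a polyhedral cone $C\subseteq\R^m$ with apex $0$ is dissected into such cones $C_1,\dots,C_k$, then
$$\omega(u+\Ind_{C\times\R})=\sum\nolimits_{i}\omega(u+\Ind_{C_i\times\R}).$$
\end{lemma}

\begin{proof}
Let $w\in\CV$ have its domain in $z^\perp$, where $z$ is a unit vector orthogonal to $e_n$. The shears $y\mapsto y+c(y\cdot z)e_n$ leave $w$ unchanged. By (\ref{contra}), we get $h(\oZ(w),z+ce_n)=h(\oZ(w),z)$ for all $c$. Dividing by $c$ and letting $c\to\infty$ gives $\omega(w)=0$.

By the valuation property, $C\mapsto\omega(u+\Ind_{C\times\R})$ is therefore additive when $C$ is cut by a linear hyperplane. Now cut successively by all hyperplanes spanned by facets of the $C_i$. Both sides of the asserted identity become the same sum.
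\end{proof}

For a box $Q\subset\R^{m-1}$ with non-empty interior and edges parallel to the axes, let $C_Q=\{(r,r\xi):r\ge0,\ \xi\in Q\}$. Let $C_0$ be the cone that belongs to $[0,1]^{m-1}$. For $g\in\CH$, define $\hat g\in\CV$ by $\hat g(x,s)=g(x_1)+\Ind_{C_0\times\{0\}}(x,s)$, and set
$$\Psi(g)=\omega(\hat g).$$
We call $\Psi$ the \emph{radial valuation} of $\oZ$. The map $g\mapsto\hat g$ is continuous and respects maxima and minima, so $\Psi$ is a continuous valuation on $\CH$. By (\ref{scale}),
\begin{equation}\label{hom}
\Psi(g(\cdot/c))=c^m\Psi(g)\qquad\text{for }c>0.
\end{equation}
The map that replaces $x_2$ by $x_1-x_2$ and $s$ by $-s$ is in $\sln$ and preserves $\hat g$. Hence $h(\oZ(\hat g),e_n)=h(\oZ(\hat g),-e_n)$, and so $\Psi\ge0$.

\begin{lemma}\label{wedge}
Let $u\in\CV$ satisfy $\dom u\subseteq C_Q\times\R$, and assume that $v(x)=\min_s u(x,s)$ is finite and continuous on $C_Q$. With $v_\xi(r)=v(r,r\xi)$ for $r\ge0$, we have
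$$\omega(u)=\int_Q\Psi(v_\xi)\d\xi.$$
\end{lemma}

\begin{proof}
Dissect $Q$ into $k^{m-1}$ congruent boxes. Each has the form $P=\xi_P+\Lambda_k[0,1]^{m-1}$ with a diagonal matrix $\Lambda_k$ of determinant $\delta_k=V_{m-1}(P)$. Since $m\ge2$, we have $\delta_k\to0$. The linear map $A_P(x_1,x')=(x_1,x_1\xi_P+\Lambda_kx')$ sends $C_0$ to $C_P$ and has determinant $\delta_k$. Put
$$u_P(x,s)=u(A_Px,s/\delta_k)+\Ind_{C_0}(x).$$
Lemma \ref{simple} and (\ref{scale}) give
\begin{equation}\label{riemann}
\omega(u)=\sum\nolimits_P V_{m-1}(P)\,\omega(u_P).
\end{equation}

Let $P_k$ be a box of the $k$th dissection, and assume that $\xi_{P_k}\to\xi$ along a subsequence. We claim that $u_{P_k}\to\widehat{v_\xi}$ along this subsequence. Let $(x_k,s_k)\to(x,s)$. If $x\notin C_0$, or if $s\neq0$, then $u_{P_k}(x_k,s_k)\to\infty$, in the second case because $u$ is coercive. Otherwise, $A_{P_k}x_k\to(x_1,x_1\xi)$ and
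$$\liminf u_{P_k}(x_k,s_k)\ge\liminf v(A_{P_k}x_k)\ge v_\xi(x_1).$$
Next, for $x\in C_0$ choose $s_k'$ with $u(A_{P_k}x,s_k')=v(A_{P_k}x)$. These values converge to $v_\xi(x_1)$, so the $s_k'$ are bounded. Hence $(x,\delta_ks_k')\to(x,0)$ and $u_{P_k}(x,\delta_ks_k')\to v_\xi(x_1)$. This proves the claim.

The function $\xi\mapsto\Psi(v_\xi)$ is continuous on the compact set $Q$. So the claim implies that $\max_P|\omega(u_P)-\Psi(v_{\xi_P})|\to0$ as $k\to\infty$. Thus the sums in (\ref{riemann}) converge to the integral.
\end{proof}

\begin{lemma}\label{unique}
The valuation $\oZ$ is uniquely determined by its radial valuation.
\end{lemma}

\begin{proof}
The cones over the facets of $[-1,1]^m$ dissect $\R^m$. Each is the image of $C_{[-1,1]^{m-1}}$ under a rotation of determinant $1$. By Lemma \ref{simple}, (\ref{scale}) and Lemma \ref{wedge}, $\Psi$ determines $\omega(u)$ for all finite $u\in\CV$. These functions are dense.
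\end{proof}

\begin{lemma}\label{mono}
The radial valuation is decreasing: if $f\le g$ in $\CH$, then $\Psi(f)\ge\Psi(g)$.
\end{lemma}

\begin{proof}
Passing to Lipschitz envelopes restricted to $[0,\infty)$, we may assume that $f$ and $g$ are finite and continuous on $[0,\infty)$. For $\vartheta\in\R$ and $r\ge0$, put
$$f_\vartheta(r)=\max\{f(r),\,g(r)+\vartheta r\},\qquad\psi(\vartheta)=\Psi(f_\vartheta).$$
Then $\psi$ is continuous and $f_0=g$. As $\vartheta\to-\infty$, the functions $f_\vartheta$ decrease to $f$ on $(0,\infty)$ and hence epi-converge to $f$. So it suffices to show that $\psi$ is decreasing.

Let $T$ be a triangle as in (\ref{theta}). Define $u\in\CV$ by $u(x,s)=\max\{f(x_1),g(x_1)+x_2\}$ on the cone
$$\{r\,(1,\xi_2,\dots,\xi_m,\sigma):r\ge0,\ (\xi_2,\sigma)\in T,\ \xi_3,\dots,\xi_m\in[0,1]\}$$
and by $u=\infty$ elsewhere. Let $\phi_z(x,s)=(x-zse_2,s)$ with $z$ as in (\ref{theta}). Lemma \ref{wedge} applies to $u\circ\phi_z^{-1}$ with $Q=[t_0,t_2]\times[0,1]^{m-2}$. Since $f_\vartheta$ increases with $\vartheta$, the function $v_\xi$ for $\xi=(\eta,\xi_3,\dots,\xi_m)$ is $f_{\vartheta_z(\eta)}$. By (\ref{contra}),
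$$h(\oZ(u),e_n+ze_2)=\omega(u\circ\phi_z^{-1})=\int_{t_0}^{t_2}\psi(\vartheta_z(\eta))\d\eta.$$
The left side is convex in $z$, and Lemma \ref{triangle} completes the proof.
\end{proof}

\section{Decreasing Valuations on the Half-line}\label{half}

Let $m=n-1\ge2$. In this section, $\Psi:\CH\to[0,\infty)$ is any continuous, decreasing valuation that satisfies (\ref{hom}). We represent it by an admissible measure.

Let $\ell(r)=r$ on $[0,\infty)$. For $\rho,t>0$ we have $\Ind_{[0,\rho]}+t\ge(t/\rho)\ell$, and therefore
\begin{equation}\label{decay}
\Psi(\Ind_{[0,\rho]}+t)\le(\rho/t)^m\Psi(\ell)\to0\qquad\text{as }t\to\infty.
\end{equation}
For $r>0$, let $G(r,\alpha,a)$ be the value of $\Psi$ at the restriction of $r'\mapsto\alpha+ar'$ to $[0,r]$, and let $w(r,t)=\Psi(\Ind_{\{r\}}+t)$. Both functions are continuous. Suppose that $g\in\cG$ has domain $[r_0,r_k]$ and that $g(r)=\alpha_i+a_ir$ on $[r_{i-1},r_i]$, where $r_0<\dots<r_k$. Repeated use of the valuation property gives
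\begin{equation}\label{pa}
\Psi(g)=w(r_0,g(r_0))+\sum_{i=1}^k\big(G(r_i,\alpha_i,a_i)-G(r_{i-1},\alpha_i,a_i)\big).
\end{equation}

\begin{lemma}\label{approx}
There are Radon measures $\nu_j$ on $\cC$ such that $\nu_j(\cH(g))\to\Psi(g)$ for every $g\in\cG$.
\end{lemma}

\begin{proof}
Fix $j\ge2$ and let $J=[p,q]=[1/j,j]$. Functions on $J$ are extended by $\infty$.

\emph{Step 1: Smoothing.} Let $\chi$ be a smooth probability density on $\R^3$ with support in $[-p/2,p/2]^3$. For a continuous convex function $g$ on $J$, put
$$g_{\rho,b,c}(r)=g(r-\rho)+b+cr,\qquad\Psi_j(g)=\int_{\R^3}\Psi(g_{\rho,b,c})\,\chi(\rho,b,c)\d\rho\d b\d c.$$
The functional $\Psi_j$ is decreasing. By dominated convergence, it is continuous with respect to uniform convergence on $J$. By (\ref{decay}), $\Psi_j(g+t)\to0$ as $t\to\infty$. Define
\begin{align*}
W(t)&=\int w\big(p+\rho,\,t+b+c(p+\rho)\big)\,\chi(\rho,b,c)\d\rho\d b\d c,\\
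\tilde G(r,\alpha,a)&=\int G(r+\rho,\,\alpha-a\rho+b,\,a+c)\,\chi(\rho,b,c)\d\rho\d b\d c\\
&=\int G(r',\alpha',a')\,\chi\big(r'-r,\,\alpha'-\alpha+a(r'-r),\,a'-a\big)\d r'\d\alpha'\d a'.
\end{align*}
Then $W$ is smooth, and $\tilde G$ is smooth for $r>p/2$. Put $F(r,t,a)=(\partial_1\tilde G)(r,t-ar,a)$. Averaging (\ref{pa}) yields
\begin{equation}\label{lagr}
\Psi_j(g)=W(g(p))+\int_p^qF(r,g(r),g'(r))\d r
\end{equation}
for piecewise affine convex $g$ on $J$. By piecewise affine interpolation, (\ref{lagr}) also holds for smooth convex $g$ on $J$.

\emph{Step 2: The first variation.} Denote partial derivatives by subscripts and set
$$\lambda_0=F_{aa},\qquad\kappa_0=F_{ar}+aF_{at}-F_t.$$
Let $g$ and $\gamma$ be smooth on $J$ with $g''>0$ and $\gamma\ge0$. Then $g+\e\gamma$ is convex for small $|\e|$. Integration by parts gives
\begin{multline}\label{var}
0\le-\frac{\mathrm d}{\mathrm d\e}\Big|_{\e=0}\Psi_j(g+\e\gamma)=\int_p^q(\lambda_0g''+\kappa_0)\,\gamma\d r\\
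+\big(F_a(p,g(p),g'(p))-W'(g(p))\big)\gamma(p)-F_a(q,g(q),g'(q))\,\gamma(q),
\end{multline}
where $\lambda_0$ and $\kappa_0$ are evaluated at $(r,g(r),g'(r))$. As $\gamma\ge0$ is arbitrary, $\lambda_0g''+\kappa_0$ and the coefficients of $\gamma(p)$ and $\gamma(q)$ are non-negative. At a given point, the values of $g$, $g'$ and $g''>0$ can be prescribed freely. Hence $\lambda_0,\kappa_0\ge0$ on $J\times\R^2$, and
$$e_p(t):=F_a(p,t,-j)-W'(t)\ge0,\qquad e_q(t):=-F_a(q,t,j)\ge0.$$

Let $\cT$ be the set of smooth functions $g$ on $J$ with $g''>0$, $g'(p)=-j$ and $g'(q)=j$. For $g\in\cT$, apply the identity in (\ref{var}) to $g+t$ with $\gamma=1$ and integrate over $t\ge0$. Since $\Psi_j(g+t)\to0$, we obtain
\begin{equation}\label{flux}
\Psi_j(g)=\int_{g(p)}^\infty e_p\d t+\int_{g(q)}^\infty e_q\d t+\int_p^q\!\int_{g(r)}^\infty(\lambda_0g''+\kappa_0)\d t\d r,
\end{equation}
where now $\lambda_0$ and $\kappa_0$ are evaluated at $(r,t,g'(r))$.

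\emph{Step 3: A measure on concave functions.} Choose $\delta>0$ with $\delta\sqrt\pi\,(2j+q-p)\le1/j$ and put
$$\lambda=\lambda_0+\delta e^{-(t-ar)^2},\qquad\kappa=\kappa_0+\delta e^{-t^2}.$$
Both functions are positive on $\Omega=J\times\R\times[-j,j]$. Direct differentiation gives $\lambda_r+a\lambda_t-\kappa_a=0$. So the vector field $X=(\lambda,a\lambda,-\kappa)$, in the coordinates $(r,t,a)$, is divergence-free.

Along an orbit of $X$ in $\Omega$, the coordinate $r$ increases strictly, $\mathrm dt/\mathrm dr=a$ and $\mathrm da/\mathrm dr<0$. Since $|a|\le j$, each orbit stays in a compact set, on which $\lambda$ has a positive minimum. Thus it enters $\Omega$ through $\{r=p\}\cup\{a=j\}$ and leaves through $\{r=q\}\cup\{a=-j\}$. It has the form $r\mapsto(r,\beta(r),\beta'(r))$ with $\beta$ concave on a subinterval of $J$. Extend $\beta$ to $J$ with slope $j$ to the left and slope $-j$ to the right of this subinterval. The result is a concave $C^1$ function on $J$ with $|\beta'|\le j$, which depends continuously on the entry point.

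Let $\nu'$ be the image, under this assignment, of the flux measure of $X$ on the two entry faces. Because $X$ is divergence-free, its flow preserves flux. So if a surface in $\Omega$ is transversal to $X$ and is met at most once by each orbit, then the orbits that meet it have measure equal to the flux through it.

Let $g\in\cT$. Along each orbit, $g'(r)-a$ increases strictly, is non-positive at the entry point and is non-negative at the exit point. So the orbit meets $\{a=g'(r)\}$ exactly once. At that value of $r$, the convex function $g-\beta$ has derivative zero and therefore attains its minimum. Consequently, $\beta\in\cH(g)$ if and only if the orbit meets the surface
$$\{(r,t,g'(r)):r\in J,\ t\ge g(r)\}.$$
The flux density on this surface with respect to $\mathrm dt\d r$ is $\lambda g''+\kappa>0$. Hence $\nu'(\cH(g))$ is the double integral in (\ref{flux}) with $\lambda,\kappa$ in place of $\lambda_0,\kappa_0$. This replacement adds at most $\delta\sqrt\pi\,(2j+q-p)$.

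Let $\nu_j$ be the sum of $\nu'$, the image of $e_p(t)\d t$ under $t\mapsto\big(r\mapsto t-j(r-p)\big)$, and the image of $e_q(t)\d t$ under $t\mapsto\big(r\mapsto t+j(r-q)\big)$. Here all concave functions are taken on $J$ and identified with their hypographs. The two affine functions belong to $\cH(g)$ precisely when $t\ge g(p)$ and $t\ge g(q)$, respectively. So (\ref{flux}) gives
\begin{equation}\label{err}
|\nu_j(\cH(g))-\Psi_j(g)|\le1/j
\end{equation}
for $g\in\cT$. Every convex function on $J$ with Lipschitz constant at most $j$ is a uniform limit of elements of $\cT$, both from above and from below. Since $\cH$ reverses order and $\Psi_j$ is continuous, (\ref{err}) holds for all these functions. Applied to constant functions, it shows that $\nu_j$ is finite on compact sets.

\emph{Step 4: Convergence.} Let $g\in\cG$, and let $j$ be so large that $\dom g\subseteq J$. Let $g^{(j)}$ be the restriction of the envelope $g^j$ to $J$. The measure $\nu_j$ is carried by functions $\beta$ on $J$ with Lipschitz constant at most $j$, and for these $\min_J(g-\beta)=\min_J(g^{(j)}-\beta)$. Hence $\nu_j(\cH(g))=\nu_j(\cH(g^{(j)}))$, which differs from $\Psi_j(g^{(j)})$ by at most $1/j$.

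Since $g^j\le g^{(j)}\le g$, we have $g^{(j)}\to g$. Therefore $(g^{(j)})_{\rho_j,b_j,c_j}\to g$ for every choice of $|\rho_j|,|b_j|,|c_j|\le1/(2j)$. The continuity of $\Psi$ now gives $\Psi_j(g^{(j)})\to\Psi(g)$.
\end{proof}

For $c>0$, let $D_c(r,t)=(cr,t)$. This map acts on $\cC$ as a homeomorphism and preserves $\cB$.

\begin{lemma}\label{homog}
There is a Radon measure $\nu$ on $\cC$, concentrated on $\cB$, such that $\nu(\cH(g))=\Psi(g)$ for all $g\in\cG$ and $(D_c)_*\nu=c^{-m}\nu$ for all $c>0$.
\end{lemma}

\begin{proof}
Let $\cM$ be the convex set of Radon measures $\nu$ on $\cC$ with $\nu(\cH(g))=\Psi(g)$ for all $g\in\cG$. Suppose that $\nu_j\to\nu$ vaguely and that $\nu_j(\cH(g))\to\Psi(g)$ for all $g\in\cG$. We claim that $\nu\in\cM$. As $\cH(g)$ is compact, $\nu(\cH(g))\ge\Psi(g)$. For small $\e>0$, define $g_\e\in\cG$ by $\epi g_\e=\epi g+[-\e,\e]^2$. The members of $\cC$ that meet the interior of $\epi g_\e$ form an open set between $\cH(g)$ and $\cH(g_\e)$. So $\nu(\cH(g))\le\Psi(g_\e)$, and $\e\to0$ proves the claim.

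The measures from Lemma \ref{approx} are uniformly bounded on each compact set, and so are the elements of $\cM$. By the claim, $\cM$ is non-empty and vaguely compact. Since $D_cB\in\cH(g)$ if and only if $B\in\cH(g(c\,\cdot))$, it follows from (\ref{hom}) that the maps $\nu\mapsto c^m(D_c)_*\nu$ preserve $\cM$. The Markov--Kakutani theorem \cite[Theorem V.10.1]{Conway} states that commuting continuous affine self-maps of a non-empty compact convex set in a locally convex space have a common fixed point. Let $\nu\in\cM$ be such a point.

A set $B\in\cC\setminus\cB$ either contains a vertical line or, for some integer $t$, meets $(0,\e]\times\{t\}$ for every $\e>0$. The sets that contain a vertical line over a point of $[1/i,i]$ lie in $\cH(\Ind_{[1/i,i]}+t)$ for all $t$. They form a null set by (\ref{decay}). For fixed $t$, the sets of the second kind have measure at most
$$\lim_{\eta\to0^+}\Psi(\Ind_{[\eta,\e]}+t)=\Psi(\Ind_{[0,\e]}+t)=\e^m\Psi(\Ind_{[0,1]}+t)$$
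for every $\e>0$. So they too form a null set.
\end{proof}

For $g\in\CH$, write $M_\beta(g)=\{\rho>0:g(r\rho)\le\beta(r)\text{ for some }r>0\}$.

\begin{lemma}\label{rep}
There is an admissible measure $\mu$ on $\cB$ such that
\begin{equation}\label{eq:rep}
\Psi(g)=\int_{\cB}\int_{M_\beta(g)}\rho^{m-1}\d\rho\d\mu(\beta)
\end{equation}
for all $g\in\cG$.
\end{lemma}

\begin{proof}
For $\beta\in\cB$, let $i$ be the least non-negative integer for which $\{\beta\ge-i\}$ is non-empty, and let $s(\beta)>0$ be the smallest element of this set. The function $s$ is Borel measurable and $s(D_c\beta)=c\,s(\beta)$. Let $\mu$ be the restriction to $\{1\le s<e\}$ of the measure $\nu$ from Lemma \ref{homog}. For every $\beta$, the set $\{\rho>0:1\le s(\beta)/\rho<e\}$ has measure $1$ with respect to $\mathrm d\rho/\rho$. So for a Borel set $\cA\subseteq\cB$, Fubini's theorem and $(D_{1/\rho})_*\nu=\rho^m\nu$ give
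$$\nu(\cA)=\int_0^\infty\nu(\{\beta\in\cA:1\le s(D_{1/\rho}\beta)<e\})\frac{\mathrm d\rho}\rho=\int_0^\infty\rho^{m-1}\mu(\{\beta:D_\rho\beta\in\cA\})\d\rho.$$
Since $D_\rho\beta\in\cH(g)$ if and only if $\rho\in M_\beta(g)$, this proves (\ref{eq:rep}).

Let $g=\ell+t$ or $g=\Ind_{[0,1]}+t$. The functions $g+\Ind_{[1/i,i]}\in\cG$ converge to $g$, and their sets $M_\beta$ increase to $M_\beta(g)$. So (\ref{eq:rep}) also holds for $g$. The first choice gives
$$\int_{\cB}R(\beta,t)^m\d\mu(\beta)=m\,\Psi(\ell+t)<\infty,$$
which is (\ref{A1}). For the second choice, put $r_t(\beta)=\min\{r:\beta(r)\ge t\}$, with $\min\emptyset=\infty$. Then
$$\int_{\cB}r_t(\beta)^{-m}\d\mu(\beta)=m\,\Psi(\Ind_{[0,1]}+t).$$
The integrand decreases in $t$. If $\beta$ belongs to the set $\cA_t$ in (\ref{A2}), then $r_t(\beta)<\infty$ and $r_{t'}(\beta)=\infty$ for $t'>t$. Hence
$$\int_{\cA_t}r_t(\beta)^{-m}\d\mu(\beta)\le m\big(\Psi(\Ind_{[0,1]}+t)-\Psi(\Ind_{[0,1]}+t')\big).$$
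Letting $t'\to t^+$ shows that $\mu(\cA_t)=0$.
\end{proof}

\section{Classification of $\sln$ Contravariant Minkowski Valuations}\label{class}

We now combine the results of the previous three sections. Let $n\ge3$ and $m=n-1$.

\subsection{Proof of Theorem \ref{main}}

For admissible $\mu$, Lemma \ref{Zmu} shows that $\oZ_\mu$ is a continuous, decreasing, $\sln$ contravariant Minkowski valuation.

Now let $\oZ$ be a continuous, $\sln$ contravariant Minkowski valuation with radial valuation $\Psi$. Then $\Psi$ is non-negative, continuous and satisfies (\ref{hom}), and by Lemma \ref{mono} it is decreasing. Let $\mu$ be the admissible measure from Lemma \ref{rep}. For $g\in\cG$, we have
$$M_\beta(\hat g)=\{(x,0):x\in C_0,\ x_1\in M_\beta(g)\}.$$
The section of $C_0$ at $x_1=\rho$ is a cube of volume $\rho^{m-1}$. Hence
$$h(\Pi L_\beta(\hat g),e_n)=\int_{M_\beta(g)}\rho^{m-1}\d\rho.$$
By (\ref{eq:rep}), the radial valuations of $\oZ$ and $\oZ_\mu$ agree on $\cG$. By continuity, they agree on $\CH$. Lemma \ref{unique} gives $\oZ=\oZ_\mu$.\hfill\qedsymbol

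\medskip
The proof shows that $\oZ\mapsto\Psi$ is a bijection between the valuations in Theorem \ref{main} and the non-negative, continuous, decreasing valuations on $\CH$ that satisfy (\ref{hom}). Moreover, $\oZ$ is determined by the function $G(1,\cdot,\cdot)$ of two real variables from Section \ref{half}. Indeed, this function determines $G$ by (\ref{hom}). It then determines $w(r,t)=\lim_{a\to-\infty}G(r,t-ar,a)$, and hence $\Psi$ by (\ref{pa}) and density.

\section{Classification of Translation Invariant Minkowski Valuations}

This section contains the proof of Theorem \ref{transl}. Let $n\ge2$. For $u\in\CV$ and $y\ne0$, put $u^y(s)=\min\{u(x):x\cdot y=s\}$. In the covariant case, parallel slabs take the place of the wedges in Lemma \ref{wedge}.

\begin{lemma}\label{slab}
Let $\oZ:\CV\to\Kn$ be a continuous, $\sln$ covariant and translation invariant Minkowski valuation. Then there is $\zeta\in D^0(\R)$ such that
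\begin{equation}\label{eq:slab}
h(\oZ(u),y)=\int_{\dom u^y}\zeta(u^y(s))\d s
\end{equation}
for all $y\ne0$ and all $u\in\CV$ with compact domain.
\end{lemma}

\begin{proof}
Put $\omega(u)=h(\oZ(u),e_1)$ and $\zeta(t)=\omega(\Ind_{[0,e_1]}+t)$. The function $\zeta$ is continuous. The map that changes the signs of $x_1$ and $x_2$ is in $\sln$ and sends $[0,e_1]$ to a translate. So the support function of $\oZ(\Ind_{[0,e_1]}+t)$ takes the same value at $e_1$ and $-e_1$, and $\zeta\ge0$.

If $\dom u\subset e_1^\perp$, then the bounded set $\oZ(u)$ is invariant under all shears $x\mapsto x+cx_1e_2$ and therefore lies in $e_1^\perp$. By translation invariance, $\omega$ vanishes on all functions whose domain lies in a hyperplane parallel to $e_1^\perp$.

Let $u$ have compact domain and let $v=u^{e_1}$. Then $\dom v$ is a compact interval, on which $v$ is continuous. If this interval is a point, both sides of (\ref{eq:slab}) vanish for $y=e_1$. Otherwise, divide it into intervals $[s_i,s_i+\e]$ of equal length, and put
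$$u_{s,\e}(x_1,x')=u(s+\e x_1,\e^{-1/(n-1)}x')+\Ind_{[0,1]}(x_1).$$
The valuation property, translation invariance and covariance give $\omega(u)=\sum_i\e\,\omega(u_{s_i,\e})$.

Suppose that $\e_k\to0$, $s_k\to s$ and $[s_k,s_k+\e_k]\subseteq\dom v$. Then $u_{s_k,\e_k}\to\Ind_{[0,e_1]}+v(s)$. Indeed, the domains shrink to $[0,e_1]$, and the minimum of $u_{s_k,\e_k}(x_1,\cdot)$ is $v(s_k+\e_kx_1)$, which tends to $v(s)$ uniformly for $x_1\in[0,1]$. By compactness, $\max_i|\omega(u_{s_i,\e})-\zeta(v(s_i))|\to0$ as $\e\to0$. This proves (\ref{eq:slab}) for $y=e_1$. For general $y$, apply this to $u\circ\phi^{-1}$, where $\phi\in\sln$ and $\phi^te_1=y$.

Place the triangle $T$ from (\ref{theta}) in the span of $e_1$ and $e_2$, and let $u(x)=x_1+\Ind_T(x)$. For $y=e_1-ze_2$, we have $u^y=\vartheta_z$. So (\ref{eq:slab}) and Lemma \ref{triangle} show that $\zeta$ is decreasing. Finally, the functions $x_1+\Ind_{[0,ke_1]}(x)$ converge in $\CV$ as $k\to\infty$. Hence $\int_0^k\zeta(t)\d t$ converges, and $\zeta\in D^0(\R)$.
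\end{proof}

\subsection{Proof of Theorem \ref{transl}}

By (\ref{muzeta}) and Lemma \ref{Zmu}, the operators in (a) have the required properties for $n\ge2$. The operators in (b) have them for $n\ge3$ by \cite[Theorem 2]{CLM}.

For $n=2$, let $\varrho$ be the rotation by $\pi/2$. Then $\phi^{-t}=\varrho\phi\varrho^{-1}$ for $\phi\in\operatorname{SL}(2)$, and $\Pi K=\varrho\oD K$. So composition with $\varrho$ exchanges covariant and contravariant valuations, and it maps $\oD[\zeta\circ u]$ to $\Pi\os{\zeta\circ u}$. Thus (a) and (b) are equivalent in the plane. In particular, the operators in (b) have the required properties for $n=2$ as well.

Let $\oZ$ be a continuous, covariant and translation invariant Minkowski valuation, and take $\zeta$ from Lemma \ref{slab}. For $t>0$, the number $h(\oD\{\zeta\circ u\ge t\},y)$ is the length of the interval $\{\zeta\circ u^y\ge t\}$. So the right side of (\ref{eq:slab}) equals $h(\oD[\zeta\circ u],y)$. Since functions with compact domain are dense, $\oZ(u)=\oD[\zeta\circ u]$ for all $u\in\CV$. This proves (b), and also (a) for $n=2$.

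For $n\ge3$, a continuous, contravariant Minkowski valuation is decreasing by Theorem \ref{main}. If it is translation invariant, then the result of \cite{CLM} quoted in the introduction applies and gives (a).\hfill\qedsymbol

\section{Classification of Measure-valued Valuations}

Theorem \ref{measure} follows from the previous results by means of the cosine transform. Let $n\ge2$. For $Y\in\mease$, define the convex body $\Gamma Y$ by
$$h(\Gamma Y,y)=\tfrac12\int_{\sn}|y\cdot z|\d Y(z).$$
Then $\Gamma S_e(K,\cdot)=\Pi K$. The functions $z\mapsto|y\cdot z|$ span a dense subspace of the even continuous functions on $\sn$ (see \cite[Section 3.5]{Schneider}), so $\Gamma$ is injective. The total mass of $Y$ is a constant multiple of the mean width of $\Gamma Y$. Hence $Y_k\to Y$ weakly if and only if $\Gamma Y_k\to\Gamma Y$.

\subsection{Proof of Theorem \ref{measure}}

Let $\mu$ be admissible. By the density just mentioned, $\beta\mapsto S_e(L_\beta(u),\cdot)$ is measurable. So (\ref{eq:measure}) defines a measure $\oY_\mu(u,\cdot)\in\mease$ with $\Gamma\oY_\mu(u,\cdot)=\oZ_\mu(u)$. By Lemma \ref{Zmu} and the properties of $\Gamma$, the operator $\oY_\mu$ is a weakly continuous valuation. It is contravariant of degree $1$, because surface area measures are and $L_\beta(u\circ\phi^{-1})=\phi L_\beta(u)$. For $\mu=\mu_\zeta$, it is the LYZ measure and is translation invariant.

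Conversely, let $\oY:\CV\to\mease$ be a weakly continuous valuation that is $\sln$ contravariant of degree $1$. Taking $b(z)=|y\cdot z|$ in the definition shows that $\oZ(u)=\Gamma\oY(u,\cdot)$ is a continuous, $\sln$ contravariant Minkowski valuation. For $n\ge3$, Theorem \ref{main} gives $\oZ=\oZ_\mu$ for an admissible measure $\mu$. If $n\ge2$ and $\oY$ is translation invariant, then Theorem \ref{transl} and (\ref{muzeta}) give $\oZ=\oZ_\mu$ with $\mu=\mu_\zeta$ for some $\zeta\in D^{n-2}(\R)$. In both cases, $\oY=\oY_\mu$ by the injectivity of $\Gamma$.\hfill\qedsymbol

\end{document}
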